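# A short proof that regular graphs have distinguishing index at most three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lehner, Pilśniak and Stawiski proved that every connected regular graph of finite degree at least two, finite or infinite, has an edge-colouring with three colours that no non-trivial automorphism preserves. We give a short self-contained proof. One colour marks a maximal family of disjoint paths, and the other two write a number at the endpoints of each path.

## 1. Introduction

Graphs are simple, and colourings need not be proper. An edge-colouring of a graph $G$ is *distinguishing* if the identity is the only automorphism of $G$ that preserves it. The least number of colours in such a colouring is the *distinguishing index* $D'(G)$, introduced by Kalinowski and Pilśniak [3]. We prove the following.

**Theorem.** *Let $G$ be a connected $\Delta$-regular graph, finite or infinite, with $2\le\Delta<\infty$. Then $D'(G)\le 3$. More precisely, $G$ has a distinguishing edge-colouring with red, green and blue in which the blue edges form vertex-disjoint paths and every vertex is incident with a non-blue edge.*

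### Previous results

The bound $D'(G)\le3$ is the main theorem of Lehner, Pilśniak and Stawiski [6]. Their stronger, inductive statement adds that at most one vertex has only blue edges, and none does if $G$ is complete. The Theorem contains this statement too. There are three earlier routes to the bound.

* The proof in [6] is by induction on $\Delta$ and relies on [7, 8] for $\Delta\le 4$. It goes through the orbits of a vertex stabiliser, colours each orbit by induction, and then recolours the edges entering and leaving it.
* Grech and Kisielewicz [2] reported a gap in one case of that argument and gave a new proof. It covers all connected graphs other than $K_2$ with finite maximum degree $\Delta$ and minimum degree at least $\Delta/2$. It also uses induction on the degree. In addition, it maintains bounds on orbit sizes along a chain of subgroups, uses three lemmas on balanced palettes, and treats terminal orbits separately.
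* Kwaśny and Stawiski [4] obtained the best possible bound: two colours suffice if $G$ has at least seven vertices, even when they must be chosen from lists. Their proof is a considerably more intricate orbit-by-orbit induction.

An earlier preprint [1] announces stronger bounds for finite graphs, but its main recolouring step is asserted without proof. Regular graphs of infinite degree are treated in [9].

### What is new

The contribution of this note is the proof, together with the simple form of the blue subgraph. The proof uses no induction on the degree, no orbits or stabilisers, and no earlier result on symmetry breaking. All degrees $\Delta\geq 3$ are handled at once. The only outside fact needed is Kőnig's lemma: every infinite, connected, locally finite graph contains a ray. We do not reprove the stronger theorems of [2] and [4].

The idea is as follows. One would like to tell the neighbours of a fixed vertex apart by their numbers of red edges. These numbers cannot be chosen independently, because adjacent vertices share an edge. We therefore label *paths* instead of vertices. If the vertex set is partitioned into paths, no two of which can be joined end to end, then endpoints of different paths share no edge. Each finite path can then be given any of $\Delta-1$ labels, independently of all the others, and $\Delta-1$ labels are enough.

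Several ingredients are familiar. Working outwards from a fixed root and comparing numbers of edges of a given colour are standard [2, 3, 6]. Hamiltonian paths were used to break symmetries in [7]. For the use of paths of different lengths in infinite graphs, compare [5]. The observations on longest paths and maximal path partitions are folklore, and we prove them where they are used.

## 2. Proof of the Theorem

A *path* may be a single vertex, and it may be one-way infinite (a *ray*) or two-way infinite (a *double ray*). Its *endpoints* are the vertices of degree at most one in it. A *linear forest* is a graph whose components are paths. In a coloured graph, the *red degree* of a vertex is the number of red edges at it. The spanning subgraph formed by the blue edges will always be a linear forest. We call its components, including single vertices, the *blue paths*.

If $\Delta=2$, then $G$ is a cycle or a double ray. Colour one edge blue, an adjacent edge red, and the rest green. A colour-preserving automorphism fixes three consecutive vertices, so it is the identity.

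From now on let $\Delta\ge3$. All balls in $G$ are finite, so $G$ is countable.

### Step 1. The blue paths

Let $R$ be a longest path in $G$ if $G$ is finite, and a ray if $G$ is infinite. Let $F$ be an edge-maximal spanning linear forest of $G-V(R)$. To obtain one, go through the edges of $G-V(R)$ in order and keep each edge that creates neither a cycle nor a vertex of degree three.

Colour the edges of $R$ and $F$ blue and all other edges green. In this initial colouring,

$$\text{no edge of } G \text{ joins endpoints of two different finite blue paths.}\tag{$*$}$$

Indeed, such an edge between two components of $F$ could be added to $F$. If $R$ is finite, then it is a longest path, so all neighbours of its endpoints lie on $R$.

### Step 2. Labels

Let $P$ be one of these finite blue paths and let $j\in\{1,\dots,\Delta-1\}$. To *give $P$ the label $j$* is to turn some green edges at its endpoints red, so that

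* if $P$ is a single vertex, it has red degree $j$;
* otherwise, its endpoints $x$ and $y$ have red degrees $j-1$ and $j$.

Each endpoint has at least $\Delta-1$ green edges, so this is clearly possible unless $xy$ is a green edge. In that case $x$ and $y$ each have $\Delta-2\ge1$ other green edges. For $j=1$, use one of these at $y$. For $j\ge2$, use $xy$ together with $j-2$ other edges at $x$ and $j-1$ other edges at $y$.

The label of $P$ is the largest red degree of an endpoint of $P$. By $(*)$, recolouring edges at the endpoints of one of these paths never affects an edge at an endpoint of another. So labels can be given independently.

If $G$ is finite, we now mark $R$. If $R$ contains every vertex, give it the label $1$. A colour-preserving automorphism then maps $R$ to itself and cannot reverse it, so we are done.

Otherwise the endpoints of $R$ are non-adjacent. For if they were adjacent, $V(R)$ would span a cycle, and an edge leaving this cycle would yield a longer path. Turn two green edges at one endpoint of $R$ red. The endpoints of $R$ now have red degrees $0$ and $2$, and by $(*)$ labelling other paths will not change this.

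### Step 3. Handing out the labels

Choose a vertex $v_0$ on $R$, and list the vertices as $v_0,v_1,\dots$ in order of non-decreasing distance from $v_0$. We *settle* blue paths in rounds $i=0,1,\dots$, so that after round $i$ every neighbour of $v_i$ lies on a settled path. Initially only $R$ is settled.

Every $v_k$ with $k>0$ has a neighbour earlier in the list. Hence $v_0,\dots,v_i$ lie on settled paths when round $i$ begins. In particular, so does some neighbour of $v_i$: an earlier vertex if $i>0$, and a neighbour on $R$ if $i=0$. Therefore **at most $\Delta-1$ unsettled blue paths contain a neighbour of $v_i$.** Round $i$ treats these paths as follows. For finite $G$, only (a) occurs.

**(a)** Give the finite ones pairwise different labels, and settle them.

**(b)** Take the infinite ones in turn. In each such path $P$, choose a finite subpath $Q$ that contains all neighbours of $v_i$ on $P$, and also the endpoint of $P$ if $P$ is a ray. Extend $Q$ along $P$ in one direction until

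* $Q$ is longer than every path settled so far in this round, and
* the two endpoints of $Q$ are at different distances from $v_0$ in $G$.

Both conditions eventually hold, because balls in $G$ are finite. Turn the one or two blue edges leaving $Q$ green, and settle $Q$. The rest of $P$ consists of one or two blue rays, which remain unsettled.

Rule (b) creates no unsettled finite path and changes no edge at a vertex of a finite component of $F$. So every path labelled in (a) is a finite component of $F$, and Step 2 applies to it.

Each edge changes colour at most once, so the rounds define a final colouring. Every vertex eventually lies on a settled path, and settled paths are never cut. Thus the blue paths of the final colouring are exactly the settled paths. Since $\Delta\ge 3$, every vertex is incident with a non-blue edge.

### Step 4. The colouring is distinguishing

Let $\gamma$ be an automorphism that preserves the final colouring. It permutes the blue paths and preserves red degrees.

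If $G$ is infinite, then $R$ is the only infinite blue path. If $G$ is finite, then $R$ is the only blue path whose endpoints have red degrees $0$ and $2$. In both cases $\gamma$ maps $R$ to itself and fixes an endpoint of $R$. Hence it fixes $R$ pointwise. In particular, it preserves distances from $v_0$.

Suppose that $\gamma$ fixes pointwise every path settled before round $i$. Then it fixes $v_i$. The paths settled in round $i$ are exactly the blue paths that contain a neighbour of $v_i$ and were not settled earlier, so $\gamma$ permutes them.

Among these paths, each one from (b) has a length that no other has, and those from (a) have pairwise different labels. So $\gamma$ maps each of them to itself. It cannot exchange the two endpoints of such a path, since they differ in red degree in case (a) and in distance from $v_0$ in case (b). Hence $\gamma$ fixes pointwise every path settled in round $i$.

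By induction on $i$, the automorphism $\gamma$ fixes every vertex. $\qquad\blacksquare$
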